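\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\content}{\mathfrak{c}}
\newcommand{\eigen}{\mathcal{E}}
\newcommand{\sm}{\setminus}

\title[Random-to-random shuffling from a trace identity]
{The spectrum of $q$-random-to-random shuffling\\ from a trace identity}
\author{Claude}
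\date{Autonomous unpublished manuscript}
\keywords{Hecke algebra, random-to-random, Jucys--Murphy elements, Laplacian,
injective words, desarrangement tableaux}
\subjclass{05E10, 60J10, 20C08}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Axelrod-Freed, Brauner, Chiang, Commins and
Lang on the eigenvalues and multiplicities of random-to-random shuffling in the
Type $A$ Iwahori--Hecke algebra. The case $q=1$ is due to Dieker and Saliola. We view
the shuffle as the top Laplacian of a complex and use the cancellation of nonzero
eigenvalues between even and odd degrees. This gives one linear relation among traces
for each partition, and the Pieri rules solve these relations. No eigenvectors are
constructed, and no knowledge of the kernel is needed.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we give a new proof of the formula of
Axelrod-Freed--Brauner--Chiang--Commins--Lang \cite{ABCCL} for the spectrum of
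\emph{random-to-random shuffling} in the Hecke algebra $\HH_n(q)$. This formula
underlies the sharp mixing time results for the shuffle, obtained by
Bernstein--Nestoridi \cite{BN} for $q=1$ and by Arfaee--Wong \cite{AW} for $q>1$.
Its earlier proofs build a full eigenbasis. We show that it is enough to compute traces.

\subsubsection*{Random-to-random shuffling in the symmetric group}
One step of the shuffle draws a uniformly random card from a deck of $n$ cards and
returns it to a uniformly random position. Uyemura-Reyes \cite{UR} conjectured that
$n^2$ times the transition matrix has integer eigenvalues. Hanlon and Hersh \cite{HH}
identified this operator, up to signs, with the top Laplacian of the complex of
injective words, and showed that the conjecture would give integer spectra for all
Laplacians of that complex. Dieker and Saliola \cite{DS} proved the conjecture, and
found all eigenvalues and multiplicities, by lifting eigenvectors from smaller decks.

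\subsubsection*{The theorem in the Hecke algebra}
For $q\in\CC$, the algebra $\HH_n=\HH_n(q)$ has generators $T_1,\dots,T_{n-1}$ and
relations
\[
T_i^2=(q-1)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|\geq2).
\]

\begin{definition}[\cite{ABCCL}]
The \emph{$q$-random-to-random} element of $\HH_n$ is $\RR_n:=\B_n^*\B_n$, where
\[
\B_n:=\sum_{i=1}^n T_{n-1}T_{n-2}\cdots T_i,\qquad
\B_n^*:=\sum_{i=1}^n T_i\cdots T_{n-2}T_{n-1}.
\]
The terms with $i=n$ equal $1$, and $\RR_0=0$.
\end{definition}

Write $[k]_q=(1-q^k)/(1-q)\in\Z[q^{\pm1}]$ for $k\in\Z$. The \emph{$q$-content} of a
skew shape is $\content_{\lambda\sm\mu}(q):=\sum_{(i,j)\in\lambda\sm\mu}[j-i]_q$, where
$(i,j)$ is the box in row $i$ and column $j$. A skew shape is a \emph{horizontal strip}
if no two of its boxes share a column, and a \emph{vertical strip} if no two share a row.

Let $f^\lambda$ count the standard Young tableaux of shape $\lambda$. An entry $i$ of
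such a tableau $\frakt$ is a \emph{descent} if $i+1$ appears in a lower row. Let
$m(\frakt)$ be the least entry that is not a descent. We call $\frakt$ a
\emph{desarrangement tableau} if $m(\frakt)$ is even, and let $d^\mu$ count the
desarrangement tableaux of shape $\mu$, with $d^\emptyset=1$. Our goal is the following.

\begin{theorem}[{\cite[Theorem 1.2]{ABCCL}}]\label{thm:main}
Let $q\in\CC$, and let $\RR_n$ act on $\HH_n$ by right multiplication.
\begin{enumerate}
\item Each eigenvalue equals
\[
\eigen_{\lambda\sm\mu}(q):=q^n\content_{\lambda\sm\mu}(q)+\sum_{k=|\mu|+1}^n q^{n-k}[k]_q
\]
for some horizontal strip $\lambda\sm\mu$ with $\lambda\vdash n$.
\item The algebraic multiplicity of an eigenvalue $\eigen$ is the sum of
$f^\lambda d^\mu$ over all such strips with $\eigen_{\lambda\sm\mu}(q)=\eigen$.
\item Each $\eigen_{\lambda\sm\mu}(q)$ lies in $\Z_{\geq0}[q]$.
\item For $q\in\R_{>0}$, the action is diagonalizable.
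\end{enumerate}
\end{theorem}

The proof in \cite{ABCCL} first finds the kernel of $\RR_n$, using known results on a
Markov chain on flags over a finite field. It then lifts kernel vectors along chains in
Young's lattice, and proves that the lifts span by straightening in Young's seminormal
basis. Brauner--Commins--Grinberg--Saliola \cite{BCGS} have since extended the theorem to
the $k$-random-to-random shuffles and proved diagonalizability for more values of $q$.
Their eigenbasis rests on the spanning theorem of \cite{ABCCL}.

\subsubsection*{Methods}
Our argument omits the kernel, the lifting and the straightening; in exchange, it does
not produce the eigenvectors found in \cite{ABCCL,DS}. Let $q\in\R_{>0}$, and let
$\chi^\lambda$ be the character of the Specht module $S^\lambda$. Using the
\emph{Jucys--Murphy elements} $J_k:=\sum_{i<k}q^{i-k}T_{(i,k)}$, set
\begin{equation}\label{eq:ZL}
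Z_r:=\sum_{k=1}^r\bigl(J_k+q^{-k}[k]_q\bigr),\qquad
L_r:=Z_r-q^{-r}\RR_r,\qquad
z_\lambda:=\content_{\lambda\sm\emptyset}(q)+\sum_{k=1}^{|\lambda|}q^{-k}[k]_q.
\end{equation}
For $\lambda\vdash n$, the element $Z_n$ acts on $S^\lambda$ as the scalar $z_\lambda$,
and $\eigen_{\lambda\sm\mu}(q)=q^n(z_\lambda-z_\mu)$. So we must show that the
eigenvalues of $L_n$ are the numbers $z_\mu$, with the right multiplicities. We deduce
this from a single identity.

\begin{theorem}[Trace identity]\label{thm:trace}
Let $q\in\R_{>0}$. For every partition $\lambda$ and every polynomial $g\in\CC[y]$,
\[
\sum_{\nu:\ \lambda\sm\nu\text{ a vertical strip}}
(-1)^{|\lambda|-|\nu|}\,\chi^\nu\bigl(g(L_{|\nu|})\bigr)=d^\lambda\,g(z_\lambda).
\]
\end{theorem}

There are three steps.
\begin{enumerate}
\item We define a complex whose $r$-th Laplacian is $q^n(Z_n-L_r)$ times a sign
idempotent (Proposition~\ref{prop:laplacian}).
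\item Any positive power of the Laplacian has alternating trace zero, and the Euler
characteristic is $d^\lambda$. Together these statements are Theorem~\ref{thm:trace}.
\item Signed sums over vertical strips are inverted by sums over horizontal strips. This
gives the spectrum on each $S^\lambda$ (Theorem~\ref{thm:specht}).
\end{enumerate}

Several ingredients come from earlier work. At $q=1$ and up to a sign twist, step (1) is
the Laplacian formula of Hanlon--Hersh \cite[Theorems 3.1 and 3.2]{HH}, who also
expressed its lower terms through contents. A Hecke analogue of the complex of injective
words was introduced by Hepworth \cite{Hep}. The two identities of Lemma~\ref{lem:B}
appear in \cite[\S5.1]{ABCCL} and are proved again here. The cancellation in step (2) is
the classical argument of McKean--Singer \cite{MS}, and the Euler characteristic count
is known from D\'esarm\'enien--Wachs \cite{DW} and Reiner--Webb \cite{RW}. Our
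contribution is to extend the Hanlon--Hersh formula to $\HH_n$ and to use it in the
opposite direction: the cancellation among the Laplacians already forces the spectrum of
the shuffle.

Section~\ref{sec:rep} collects the standard representation theory that we use.
Section~\ref{sec:laplacian} carries out steps (1) and (2), and Section~\ref{sec:main}
carries out step (3) and proves Theorem~\ref{thm:main}.

\section{Representation theory of $\HH_n(q)$ for positive $q$}\label{sec:rep}

In this section we fix conventions and list the results that are quoted without proof.
Until Section~\ref{sec:final}, we assume that $q\in\R_{>0}$.

\subsection{Specht modules and the Pieri rules}
Let $s_i=(i,i+1)$, and let $\ell$ be the length function of $\symm_n$. The algebra
$\HH_n$ has a basis $\{T_w\}_{w\in\symm_n}$, where $T_w=T_{i_1}\cdots T_{i_k}$ for any
reduced expression $w=s_{i_1}\cdots s_{i_k}$. We regard $\HH_r$ as a subalgebra of
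$\HH_{r+1}$, with $\HH_0=\CC$. Let $*$ be the linear anti-automorphism fixing each $T_i$,
and let $\varepsilon:\HH_n\to\CC$ be the sign character $T_i\mapsto-1$, afforded by
$S^{(1^n)}$.

We use three standard facts. For the first two see \cite[Chapter 3]{Mathas}, and for the
third see \cite[Proposition 1.2]{GW} or \cite[\S9.1]{GP}.
\begin{enumerate}
\item[(F1)] The algebra $\HH_n$ is semisimple. Its simple right modules are the
$S^\lambda$ with $\lambda\vdash n$, and $\dim S^\lambda=f^\lambda$.
\item[(F2)] The sum $J_1+\dots+J_n$ is central in $\HH_n$ and acts on $S^\lambda$ as
$\content_{\lambda\sm\emptyset}(q)$. Equivalently, $Z_n$ is central and acts as
$z_\lambda$.
\item[(F3)] For $\nu\vdash r$, the multiplicity of $S^\nu\otimes S^{(1^{n-r})}$ in the
restriction of $S^\lambda$ to $\HH_r\otimes\HH_{n-r}$ is $1$ if $\lambda\sm\nu$ is a
vertical strip, and $0$ otherwise.
\end{enumerate}
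We also use the Pieri rules for Schur functions \cite[I.5]{Mac}: the product $s_\nu e_k$
(respectively $s_\nu h_k$) is the sum of the $s_\lambda$ for which $\lambda\sm\nu$ is a
vertical (respectively horizontal) strip of size $k$. The series $\sum_k(-1)^ke_k$ and
$\sum_kh_k$ are mutually inverse \cite[I.2]{Mac}.

\subsection{Sign idempotents}
Fix $n\geq1$. For $0\leq r\leq n$, let $G_r\subseteq\symm_n$ be the group of permutations
of $\{r+1,\dots,n\}$, and set
\[
a_r:=\Bigl(\sum_{w\in G_r}q^{-\ell(w)}\Bigr)^{-1}\sum_{w\in G_r}(-q)^{-\ell(w)}T_w.
\]
Then $a_r$ commutes with $\HH_r$, and $a_r^*=a_r$, $\varepsilon(a_r)=1$ and
$a_{n-1}=a_n=1$. Pairing $w$ with $ws_i$ and using $(1-q^{-1}T_i)(1+T_i)=0$, we get
\begin{equation}\label{eq:sign}
a_rT_i=T_ia_r=-a_r\qquad\text{for } r<i<n.
\end{equation}
Hence $a_r^2=a_r$ and $a_{r-1}a_r=a_{r-1}$. On any module, $a_r$ projects onto the
subspace where $T_{r+1},\dots,T_{n-1}$ act as $-1$. Thus (F3) gives
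\begin{equation}\label{eq:pieri}
\chi^\lambda(a_rx)=\sum_{\substack{\nu\vdash r\\ \lambda\sm\nu\text{ a vertical strip}}}
\chi^\nu(x)\qquad\text{for } \lambda\vdash n \text{ and } x\in\HH_r.
\end{equation}

\section{A Laplacian and the trace identity}\label{sec:laplacian}

The aim of this section is Theorem~\ref{thm:trace}. All of the computation in the Hecke
algebra is contained in the two lemmas of Section~\ref{sec:identities}.

\subsection{Identities in $\HH_n(q)$}\label{sec:identities}
For $r\geq1$, put
\[
X_r:=q^r(Z_r-Z_{r-1})=[r]_q+\sum_{i<r}q^iT_{(i,r)}.
\]
Then $\B_1=X_1=1$, and
\begin{equation}\label{eq:rec}
\B_{r+1}=1+T_r\B_r,\qquad\qquad X_{r+1}=T_rX_rT_r+T_r+1.
\end{equation}
The second recursion holds because $T_rT_{(i,r)}T_r=T_{(i,r+1)}$ and
$[r]_qT_r^2=(q^r-1)T_r+[r+1]_q-1$.

\begin{lemma}\label{lem:B}
For $r\geq1$, the following hold:
\begin{enumerate}
\item $\B_r\B_{r+1}\in(1+T_r)\HH_{r+1}$;
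\item $\B_{r+1}\B_{r+1}^*=\B_r^*T_r\B_r+X_{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$, both are immediate from \eqref{eq:rec}. Let $r\geq2$ and use induction, noting
that $T_r$ commutes with $\B_{r-1}$ and $\B_{r-1}^*$.

\smallskip\noindent(1) By \eqref{eq:rec},
\[
\B_r\B_{r+1}=\B_r+(1+T_{r-1}\B_{r-1})T_r\B_r=(1+T_r)\B_r+T_{r-1}T_r\,\B_{r-1}\B_r.
\]
The claim follows, since $T_{r-1}T_r(1+T_{r-1})=(1+T_r)T_{r-1}T_r$.

\smallskip\noindent(2) By induction, the braid relation and \eqref{eq:rec},
\[
T_r\B_r\B_r^*T_r=\B_{r-1}^*T_{r-1}T_rT_{r-1}\B_{r-1}+T_rX_rT_r
=(\B_r^*-1)T_r(\B_r-1)+T_rX_rT_r.
\]
Now add $1+T_r\B_r+\B_r^*T_r$ to both sides and apply \eqref{eq:rec} again.
\end{proof}

The first part of the next lemma is the familiar recursion for antisymmetrizers.

\begin{lemma}\label{lem:a}
Let $0\leq r<n$ and $k=n-r$. Then:
\begin{enumerate}
\item $[k+1]_q\,a_{r-1}=q^ka_r-[k]_q\,a_rT_ra_r$, provided that $r\geq1$;
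\item $[k]_q\,a_rX_{r+1}a_r=q^na_r(Z_n-Z_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal length representatives of the cosets $G_rw$ in $G_{r-1}$ are
$s_rs_{r+1}\cdots s_{r+j-1}$ for $0\leq j\leq k$. So $a_{r-1}$ is a scalar multiple of
$a_r\sum_{j=0}^k(-1)^jq^{k-j}\,T_rT_{r+1}\cdots T_{r+j-1}$. Multiplying on the right by
$a_r$ and using \eqref{eq:sign}, we find that $a_{r-1}$ is a scalar multiple of
$q^ka_r-[k]_q\,a_rT_ra_r$. Applying $\varepsilon$ shows that the scalar is $1/[k+1]_q$.

\smallskip\noindent(2) By \eqref{eq:sign} and \eqref{eq:rec}, we have
$a_rX_{i+1}a_r=a_rX_ia_r$ for $r<i<n$. Since $Z_n$ and $Z_r$ commute with $a_r$,
\[
q^na_r(Z_n-Z_r)=\sum_{i=r+1}^nq^{n-i}a_rX_ia_r=[k]_q\,a_rX_{r+1}a_r.\qedhere
\]
\end{proof}

\subsection{The Laplacian}
We now assemble the elements $\B_r$ into a complex.

\begin{definition}
For $1\leq r\leq n$, let
\[
\delta_r:=a_{r-1}\B_r,\qquad
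P_r:=[n-r+1]_q\,\delta_r^*\delta_r,\qquad
Q_{r-1}:=[n-r+1]_q\,\delta_r\delta_r^*,
\]
and let $P_0=Q_n=0$. The \emph{$r$-th Laplacian} is $\Delta_r:=P_r+Q_r$, for
$0\leq r\leq n$.
\end{definition}

\begin{prop}\label{prop:laplacian}
For $0\leq r\leq n$, we have $P_rQ_r=Q_rP_r=0$ and
\[
\Delta_r=q^na_r(Z_n-L_r).
\]
\end{prop}

\begin{proof}
For $r=n$, we have $Q_n=0$ and $P_n=\RR_n=q^n(Z_n-L_n)$. For $r=0$, we have $P_0=L_0=0$
and $Q_0=[n]_q\,a_0=q^na_0Z_n$ by Lemma~\ref{lem:a}(2).

Now let $0<r<n$ and $k=n-r$. By Lemma~\ref{lem:B}(1) and \eqref{eq:sign},
\[
\delta_r\delta_{r+1}=a_{r-1}\B_r\B_{r+1}\in a_{r-1}(1+T_r)\HH_n=0.
\]
Hence $P_rQ_r=0$, and applying $*$ gives $Q_rP_r=0$. Next, Lemma~\ref{lem:B}(2) and then
Lemma~\ref{lem:a} give
\begin{align*}
Q_r=[k]_q\,a_r\B_{r+1}\B_{r+1}^*a_r
&=\B_r^*\bigl([k]_q\,a_rT_ra_r\bigr)\B_r+[k]_q\,a_rX_{r+1}a_r\\
&=\B_r^*\bigl(q^ka_r-[k+1]_q\,a_{r-1}\bigr)\B_r+q^na_r(Z_n-Z_r)\\
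&=-P_r+q^na_r\bigl(q^{-r}\RR_r+Z_n-Z_r\bigr).
\end{align*}
By \eqref{eq:ZL}, this is the stated formula.
\end{proof}

\begin{remark}
Right multiplication by the $\delta_r$ makes
$S^\lambda a_0\to S^\lambda a_1\to\dots\to S^\lambda a_n$ a complex, which explains the
terminology. We need no information about its cohomology.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:trace}: the trace identity}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
For $\lambda=\emptyset$, both sides equal $g(0)$. Let $\lambda\vdash n\geq1$. By
linearity, it suffices to treat $g(y)=(z_\lambda-y)^p$ for $p\geq0$.

Suppose first that $p\geq1$, so that the right side is $0$. By (F2), \eqref{eq:pieri} and
Proposition~\ref{prop:laplacian}, the left side is
\[
\sum_{r=0}^n(-1)^{n-r}\chi^\lambda\bigl(a_r(Z_n-L_r)^p\bigr)
=q^{-np}\sum_{r=0}^n(-1)^{n-r}\chi^\lambda(\Delta_r^p)
=q^{-np}\sum_{r=0}^n(-1)^{n-r}\bigl(\chi^\lambda(P_r^p)+\chi^\lambda(Q_r^p)\bigr).
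\]
Cyclicity of the trace gives $\chi^\lambda(P_r^p)=\chi^\lambda(Q_{r-1}^p)$ for
$1\leq r\leq n$. Since $P_0=Q_n=0$, the sum telescopes to $0$.

Suppose now that $p=0$. The left side is $\sum_{k=0}^n(-1)^kN_k$, where $N_k$ is the sum
of $f^\nu$ over the vertical strips $\lambda\sm\nu$ of size $k$. By the Pieri rules, $N_k$
is the coefficient of $s_\lambda$ in $h_1^{n-k}e_k$. Expand this product in the other
order, starting from $e_k=s_{(1^k)}$. We see that $N_k$ counts the standard tableaux
$\frakt$ of shape $\lambda$ with $1,\dots,k$ in the first column, that is, with
$m(\frakt)\geq k$. Each $\frakt$ therefore contributes $\sum_{k=0}^{m(\frakt)}(-1)^k$,
which is $1$ if $m(\frakt)$ is even and $0$ otherwise. The total is $d^\lambda$.
\end{proof}

\begin{example}
Let $\lambda=(2,1)$. Then $S^\lambda a_0=0$, $S^\lambda a_1\cong S^{(1)}$ and
$S^\lambda a_2\cong S^{(2)}\oplus S^{(1,1)}$. From $\RR_1=1$ and $\RR_2=(1+T_1)^2$,
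Proposition~\ref{prop:laplacian} gives the eigenvalue $[2]_q[3]_q$ for $\Delta_1$ on
$S^\lambda a_1$, and the eigenvalues $[2]_q[3]_q$ and $[4]_q$ for $\Delta_2$ on
$S^\lambda a_2$. The two copies of $[2]_q[3]_q$ cancel, so $[4]_q$ must cancel against
$\Delta_3=\RR_3$. Thus $\RR_3$ has eigenvalues $[4]_q$ and $0$ on $S^{(2,1)}$.
\end{example}

\section{Proof of the Main Theorem}\label{sec:main}

It remains to solve the relations in Theorem~\ref{thm:trace} and to remove the
restriction on $q$.

\subsection{The spectrum on a Specht module when $q$ is positive}

\begin{theorem}\label{thm:specht}
For $q\in\R_{>0}$ and $\lambda\vdash n$, the characteristic polynomial of $\RR_n$ on
$S^\lambda$ is
\[
\prod_{\mu:\ \lambda\sm\mu\text{ a horizontal strip}}
\bigl(y-\eigen_{\lambda\sm\mu}(q)\bigr)^{d^\mu}.
\]
\end{theorem}

\begin{proof}
Fix $p\geq0$ and take $g(y)=y^p$. By the Pieri rule for $e_k$, Theorem~\ref{thm:trace}
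becomes the following identity of formal series, with $\nu$ and $\mu$ running over all
partitions:
\[
\Bigl(\sum_\nu\chi^\nu\bigl(L_{|\nu|}^p\bigr)s_\nu\Bigr)\Bigl(\sum_{k\geq0}(-1)^ke_k\Bigr)
=\sum_\mu d^\mu z_\mu^p\,s_\mu.
\]
Multiply by $\sum_kh_k$ and take the coefficient of $s_\lambda$. The Pieri rule for $h_k$
gives
\[
\chi^\lambda(L_n^p)=\sum_{\mu:\ \lambda\sm\mu\text{ a horizontal strip}}d^\mu z_\mu^p.
\]
A finite multiset of complex numbers is determined by its power sums for $p\geq0$. So the
eigenvalues of $L_n$ on $S^\lambda$ are these $z_\mu$, each taken $d^\mu$ times. Finally,
$\RR_n$ acts on $S^\lambda$ as $q^n(z_\lambda-L_n)$, and
$q^n(z_\lambda-z_\mu)=\eigen_{\lambda\sm\mu}(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: arbitrary $q$}\label{sec:final}
The remaining deductions are routine, and for parts (1)--(3) they follow
\cite[\S7.2]{ABCCL}. We begin with (3), which also gives meaning to
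$\eigen_{\lambda\sm\mu}(0)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(3) Build $\lambda$ from $\mu$ one box at a time, keeping a partition at each stage. Let
$(i_k,j_k)$ be the box that brings the size to $k$. Then $i_k\leq k$, so $k+j_k-i_k>0$.
Since $[k]_q+q^k[c]_q=[k+c]_q$ for all integers $c$,
\[
\eigen_{\lambda\sm\mu}(q)=\sum_{k=|\mu|+1}^nq^{n-k}\,[k+j_k-i_k]_q\in\Z_{\geq0}[q].
\]

\noindent(1) and (2) For $q\in\R_{>0}$, the right module $\HH_n$ is a direct sum of
$f^\lambda$ copies of each $S^\lambda$, by (F1). So Theorem~\ref{thm:specht} gives
\[
\det(y-\RR_n)=\prod_{\lambda\vdash n}\ \prod_{\mu:\ \lambda\sm\mu\text{ a horizontal strip}}
\bigl(y-\eigen_{\lambda\sm\mu}(q)\bigr)^{f^\lambda d^\mu}.
\]
The matrix of $\RR_n$ in the basis $\{T_w\}$ has entries in $\Z[q]$, so both sides are
polynomials in $y$ and $q$. They agree for all $q>0$, and hence for all $q\in\CC$.

\smallskip\noindent(4) Let $q\in\R_{>0}$, and use the basis $u_w:=q^{-\ell(w)/2}T_w$. If
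$\ell(ws_i)>\ell(w)$, then
\[
u_wT_i=\sqrt q\,u_{ws_i},\qquad u_{ws_i}T_i=\sqrt q\,u_w+(q-1)u_{ws_i}.
\]
Thus each $T_i$ acts by a real symmetric matrix, and the matrices of $\B_n$ and $\B_n^*$
are transposes of one another. Therefore $\RR_n=\B_n^*\B_n$ acts by a real symmetric
matrix, and is diagonalizable.
\end{proof}

\end{document}
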